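\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, mathptmx}

\newcommand{\n}{\mathfrak{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Recovering a graph from its Lie algebra]{Recovering a graph from its two-step nilpotent Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mainkar's theorem that a finite simple graph is
determined by its two-step nilpotent Lie algebra. The proof works over every
field. It shows that, given an isomorphism between two such Lie algebras, each
nonzero term in the determinant of the induced map of abelianizations is an
isomorphism of the graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Dani and Mainkar \cite{D-M} attached a two-step nilpotent Lie algebra to each
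finite graph in order to study Anosov automorphisms of nilmanifolds. These
algebras have since become a standard source of examples, for instance of
Einstein solvmanifolds \cite{L-W} and of symplectic nilmanifolds \cite{P-T}.

The construction is as follows. Let $k$ be any field, and let $(S,E)$ be a
finite simple graph with vertex set $S$ and edge set $E$. Write $V$ for the
$k$-vector space with basis $S$, and $W\subseteq\bigwedge^2V$ for the span of
the products $\alpha\wedge\beta$ with $\alpha,\beta\in S$ and
$\alpha\beta\notin E$. Then
\[
\n(S,E)=V\oplus\bigl(\textstyle\bigwedge^2V\bigr)/W,
\]
where the second summand is central and $[v,w]=v\wedge w \bmod W$ for
$v,w\in V$. For $x\in\n(S,E)$ and $\gamma\in S$, we denote by $x_\gamma$ the
coefficient of $\gamma$ in the $V$-component of $x$.

Isomorphic graphs clearly give isomorphic Lie algebras. Mainkar
\cite[Theorem~1.1]{M} proved the converse for fields of characteristic
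different from $2$. The purpose of this note is to give a simpler proof, which
also shows how to read off the graph isomorphism.

\begin{theorem}\label{main}
Let $(S,E)$ and $(S',E')$ be finite simple graphs, and let
$F:\n(S,E)\to\n(S',E')$ be an isomorphism of Lie algebras over a field $k$.
Then the two graphs are isomorphic. More precisely, there is a bijection
$f:S\to S'$ with
\begin{equation}\label{term}
F(\alpha)_{f(\alpha)}\neq0\quad\text{for all }\alpha\in S,
\end{equation}
and every such bijection is an isomorphism of graphs.
\end{theorem}

The idea is that two distinct non-adjacent vertices do more than commute: the
images of their adjoint maps intersect trivially. A one-line identity shows
that no edge can join the supports of two elements having both properties.
Apart from this, we use only the invariance of dimension and the fact that an
invertible matrix has nonzero determinant.

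\begin{remark}\label{groups}
As explained in \cite{M}, the theorem implies that the graph is also determined
by the corresponding simply connected Lie group when $k=\mathbb R$, and by the
corresponding free partially commutative Lie algebra. A recent application to
Lie algebras of class three is in \cite{G-V}. The analogous theorems for
associative graph algebras and for right-angled Artin groups are older, and are
due to Kim, Makar-Limanov, Neggers and Roush \cite{KLNR} and to Droms \cite{Dr}
respectively.
\end{remark}

\begin{remark}\label{earlier}
The proof in \cite{M} passes to the algebraic closure of $k$, conjugates two
maximal tori in an algebraic group of automorphisms, and compares the
eigenvalues of a generic element. Lie algebra versions of the theorem also
appear in \cite[Theorem~4.1]{B-P} and in \cite[Theorem~1]{L-V}; the latter
quotes the key statement about subspaces of $\bigwedge^2V$ from other work. The
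bracket on $V$ can be identified with the cup product on the first cohomology
of a right-angled Artin group, and in that language Koberda
\cite[Theorem~2.6]{K} recovers the graph by working with the ranks of
multiplication maps.

The arguments closest to ours are those of He and Qiao \cite{H-Q}, for
alternating bilinear maps, and of Flores, Kahrobaei, Koberda and Le~Coz
\cite{FKKL}, for cup products. Both are elementary and valid over every field,
so the case of characteristic $2$ is not new. Nor is the idea of looking for
$f$ among the terms of a determinant, which is used in both. In our notation,
they start from the equations
\[
F(\alpha)_\gamma F(\beta)_\delta-F(\alpha)_\delta F(\beta)_\gamma=0
\qquad(\alpha\neq\beta,\ \ \alpha\beta\notin E,\ \ \gamma\delta\in E').
\]
They assemble these singular $2\times2$ submatrices into maximal blocks of rank
one, analyse by induction how such blocks can overlap, and partition the terms
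of the determinant so that the unwanted ones cancel. Our contribution is the
observation that \emph{each of the two products above is itself zero}. Hence
there are no unwanted terms, and the whole cancellation argument can be
omitted. The problem becomes as easy as its analogue for congruence of the
matrix spaces of directed graphs \cite{LQWWZ}, where the equations consist of
single products from the start. On the other hand, the cancellation method also
gives a subgraph theorem for arbitrary bases of $V$
\cite[Theorem~1.1]{FKKL}, which we do not reprove.
\end{remark}

\section{Some Preliminaries}\label{prelim}

Let $\n=\n(S,E)$. By construction, $S$ gives a basis of $\n/[\n,\n]$, and the
brackets $[\gamma,\delta]$, one for each edge $\gamma\delta\in E$, form a basis
of $[\n,\n]$. The coefficient of such a basis vector $[\gamma,\delta]$ in
$[x,y]$ is $x_\gamma y_\delta-y_\gamma x_\delta$.

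Call two elements $x,y\in\n$ \emph{separated} if
\[
[x,y]=0\qquad\text{and}\qquad[\n,x]\cap[\n,y]=\{0\}.
\]
Isomorphisms of Lie algebras preserve this relation. Two distinct non-adjacent
vertices $\alpha,\beta$ are separated: they commute, and $[\n,\alpha]$ and
$[\n,\beta]$ are spanned by disjoint sets of basis vectors, namely those of the
edges at $\alpha$ and those of the edges at $\beta$.

\begin{lemma}\label{separated}
If $x,y\in\n$ are separated, then $x_\gamma y_\delta=0$ whenever
$\gamma\delta\in E$.
\end{lemma}

\begin{proof}
Fix $\gamma\in S$, and let $\delta$ run over the neighbours of $\gamma$. Since
$[x,y]=0$, we have $x_\gamma y_\delta=y_\gamma x_\delta$ for each such
$\delta$. Therefore
\[
x_\gamma[\gamma,y]
=\sum_{\delta}x_\gamma y_\delta\,[\gamma,\delta]
=\sum_{\delta}y_\gamma x_\delta\,[\gamma,\delta]
=y_\gamma[\gamma,x].
\]
This element lies in both $[\n,y]$ and $[\n,x]$, so it is zero. The brackets
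$[\gamma,\delta]$ are linearly independent, so every coefficient
$x_\gamma y_\delta$ is zero.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The map $F$ induces isomorphisms of the derived algebras and of the
abelianizations. The first gives $|E|=|E'|$. The second shows that the matrix
$\bigl(F(\alpha)_\gamma\bigr)_{\alpha\in S,\,\gamma\in S'}$ is square and
invertible. Some term in the expansion of its determinant is therefore nonzero,
which means that some bijection $f:S\to S'$ satisfies \eqref{term}.

Take any such $f$, and let $\alpha,\beta\in S$ be distinct and non-adjacent.
They are separated, and hence so are $F(\alpha)$ and $F(\beta)$. Since
$F(\alpha)_{f(\alpha)}F(\beta)_{f(\beta)}\neq0$, Lemma~\ref{separated} applied
in $\n(S',E')$ gives $f(\alpha)f(\beta)\notin E'$. Thus $f^{-1}$ maps $E'$
injectively into $E$. As $|E|=|E'|$, it maps $E'$ onto $E$, and so $f$ is an
isomorphism of graphs. \qed

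\end{document}
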